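\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\gl}{{\mathfrak{gl}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\title[A Torelli theorem for minimal rational tangents]{A Torelli theorem for non-isotrivial varieties of minimal rational tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
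Hwang asked whether minimal rational curves are determined, up to local equivalence, by their varieties of minimal rational tangents regarded merely as a family of projective varieties. We settle this question for a general Fano complete intersection of dimension $\geq 3$ and index $\geq 2$, compared with an arbitrary uniruled manifold. The answer is affirmative except for intersections of two quadrics and cubic threefolds. The result includes index 2, where the varieties of minimal rational tangents are finite sets. We also obtain an affirmative answer for general hypersurface sections of many other varieties, and a negative one for Gushel--Mukai fivefolds.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex. Let $X$ be a projective manifold with a family $\sK$ of minimal rational curves, that is, a component of the space of rational curves whose members through a general point $x$ form a non-empty projective variety. The tangent directions of these members at $x$ make up the {\em variety of minimal rational tangents} (VMRT) $\sC_x\subset\BP T_x(X)$. Given a second such pair $(X',\sK')$, a biholomorphism between open subsets of $X$ and $X'$ is an {\em equivalence} if it matches the germs of members of $\sK$ with those of $\sK'$.

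\begin{definition}
An {\em isomorphism of VMRT-families} consists of a biholomorphism $\varphi:U\to U'$ between connected open sets of general points of $X$ and $X'$, and a bundle isomorphism $\psi:\BP T(U)\to\BP T(U')$ over $\varphi$, such that $\psi(\sC_x)=\sC'_{\varphi(x)}$ for all $x\in U$.
\end{definition}

No relation between $\psi$ and $d\varphi$ is required. So this notion records only how the projective variety $\sC_x$ moves in moduli. Hwang \cite{Hw10} singled out the following as the main question of the equivalence problem (see also \cite[Section 1]{Hw14}).

\begin{question}\label{Q}
If there is an isomorphism of VMRT-families $(\varphi,\psi)$ and $x\in U$, is there an equivalence taking $x$ to $\varphi(x)$?
\end{question}

Its importance comes from the next theorem. Parts (1) and (2) are due to Hwang and Mok (\cite[Theorem 3.1.4]{HM99}, \cite{HM01}), and part (3) to Hwang \cite{Hw17}.

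\begin{theorem}\label{CF}
\begin{enumerate}
\item Suppose that a general $\sC_x$ is smooth, irreducible and non-linear. Then a local biholomorphism whose derivative carries $\sC$ onto $\sC'$ is an equivalence.
\item If moreover $X$ and $X'$ are Fano of Picard number $1$, every equivalence extends to an isomorphism $X\to X'$.
\item Suppose that $X$ and $X'$ are embedded Fano manifolds of Picard number $1$, and that $\sK$ and $\sK'$ are their families of lines, with finitely many lines through a general point. If there is an equivalence, then $X\cong X'$.
\end{enumerate}
\end{theorem}

Work on Question \ref{Q} has concentrated on the isotrivial case, in which the projective type of $\sC_x$ is constant. Homogeneous and quasi-homogeneous models are treated in \cite{Mo}, \cite{HH}, \cite{HL} and \cite{Liu}. Isotrivial families of hypersurfaces and complete intersections are treated in \cite{Hw10}, \cite{Hw13} and \cite{FH}. But already on a Fano hypersurface the varieties $\sC_x$ vary. Their variation was studied by Landsberg and Robles \cite{LR}, and on double covers of projective space by Hwang and Kim \cite{HK}. We show that for complete intersections the variation gives more than Question \ref{Q} asks for.

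\begin{definition}
The pair $(X,\sK)$ has the {\em Torelli property} if, for every $(X',\sK')$ and every isomorphism of VMRT-families $(\varphi,\psi)$, the maps $\psi$ and $d\varphi$ agree on $\sC$ and $\varphi$ itself is an equivalence.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $X\subset\BP^{n+c}$, $n\geq3$, be a general complete intersection of $c\geq1$ hypersurfaces of degrees $d_1,\dots,d_c\geq2$, and let $\sK$ be its family of lines. Assume that $X$ is not a quadric and that its index $n+1-\sum(d_a-1)$ is at least $2$.
\begin{enumerate}
\item If $X$ is neither an intersection of two quadrics nor a cubic threefold, it has the Torelli property.
\item In these two cases Question \ref{Q} has a negative answer.
\end{enumerate}
\end{theorem}

For quadrics the answer to Question \ref{Q} is affirmative by \cite{Mo}. Nothing is assumed about $X'$ in (1). If the index is at least 3 and $X'$ is Fano of Picard number 1, then Theorem \ref{CF} shows that $\varphi$ extends to an isomorphism. Thus {\em the moduli of the varieties $\sC_x$ determine $X$ among all Fano manifolds of Picard number $1$}. In index 2 the VMRT is a finite set. This belongs to the reducible case, which was set aside in \cite{Hw10} as needing other methods.

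The phenomenon is not confined to complete intersections.

\begin{theorem}\label{ambient}
Let $Y\subset\BP^N$ be a projective manifold of dimension $n+1$. Suppose that the lines on $Y$ through a general point form an irreducible arithmetically Cohen--Macaulay variety of dimension $w$, with $(w-4)^3\geq240n$. Then for $6\leq d<w$, a general section of $Y$ by a hypersurface of degree $d$, with its covering family of lines, has the Torelli property.
\end{theorem}

This applies to all but finitely many of the homogeneous spaces $G/P$ associated with a long simple root, Grassmannians for instance. Indeed their VMRTs are homogeneous, and $n<(w+3)^2/2$ for the classical groups. On the other hand, maximal variation alone does not suffice, even when the VMRT is irreducible and of general type.

\begin{theorem}\label{GM}
Let $X$ and $X'$ be two general Gushel--Mukai fivefolds, i.e., quadric sections of ${\rm Gr}(2,5)$. Their VMRTs are curves of genus $2$ whose projective types vary with five moduli. There is an isomorphism of VMRT-families between $X$ and $X'$, but no equivalence.
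\end{theorem}

Theorem \ref{main} (1) rests on two different arguments. When $\dim\sC_x>0$, we show that $(d\varphi)^{-1}\psi$ satisfies a system of linear equations depending only on $(X,x)$. This is a non-isotrivial counterpart of Hwang's computation with the characteristic connection in \cite[Section 5]{Hw10}. Letting the equations of $X$ degenerate while $\sC_x$ stays fixed, we solve the system and find only scalars. When $\sC_x$ is finite, we prove instead that $x$ is determined by the projective type of $\sC_x$, by a variational argument in the spirit of \cite{Do}. Then $\varphi^{-1}$ is a rational map, and it sends curves to lines because $\sK$ is not uniruled.

Both arguments use the generality of $X$. We make no claim about special complete intersections, or about those of index 1.

\section{Tangent vector fields along lines}\label{s.lines}

In this section $\sK$ is a covering family of lines on $X\subset\BP^N$, whose general VMRT is smooth, irreducible and of positive dimension. Let $(\varphi,\psi)$ be an isomorphism of VMRT-families to some $(X',\sK')$.

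Fix $x\in U$ and regard it as the origin of an affine chart $E\cong\C^N$. Tangent spaces of $X$ are then linear subspaces of $E$. Put $V=T_x(X)$ and $Z=\sC_x$. Write $\hat Z\subset V$ for the cone over $Z$, and $\hat T_u$ for its tangent space at $u\neq0$. After shrinking $U$, lift $\psi$ to an isomorphism $\tilde\psi$ of vector bundles and set
$$A_y=(d\varphi_y)^{-1}\circ\tilde\psi_y\in{\rm GL}(T_y(X)),\qquad A=A_x.$$
We identify $U'$ with $U$ by $\varphi$, so that $\sC'_y=A_y\sC_y$. Our aim is to show that $A$ acts on $\hat Z$ as a scalar.

\begin{lemma}\label{param}
The members of $\sK'$ through $x$ have parametrizations $\gamma_u:\BP^1\to X'$, holomorphic in $u\in\hat Z\setminus0$, such that
$$\gamma_u(0)=x,\qquad\dot\gamma_u(0)=Au,\qquad\gamma_{\lambda u}(t)=\gamma_u(\lambda t).$$
\end{lemma}

\begin{proof}
By \cite{Ke} and \cite{HM04}, these curves are immersed at $x$, and the tangent map from their normalized parameter space to $\sC'_x$ is a finite birational morphism. As $\sC'_x$ is smooth, it is an isomorphism. The first two conditions therefore determine $\gamma_u$ up to adding a constant to $1/t$. Choose an ample divisor $D\subset X'$ not containing $x$, and fix this constant by requiring that the values of $1/t$ at the points of $\gamma_u^*D$ add up to zero. This choice is holomorphic in $u$ and compatible with scaling.
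\end{proof}

\begin{proposition}\label{jacobi}
\begin{enumerate}
\item There is $Q\in H^0(Z,\sO(2))\otimes E$ such that $Au+sQ(u)\in T_{su}(X)$ for all $u\in\hat Z\setminus0$ and $s\in\C$.
\item If $\Sym^2V^*\to H^0(Z,\sO(2))$ is surjective, there is a bilinear map $B:V\times V\to E$ such that
$$Aw+sB(w,u)\in T_{su}(X)\quad\text{for all }u\in\hat Z\setminus0,\ w\in\hat T_u,\ s\in\C.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Expand $\gamma_u(t)=tAu+\frac12t^2\Gamma(u)+\cdots$ in $E$. Lemma \ref{param} gives $\Gamma\in H^0(Z,\sO(2))\otimes E$. Choose a holomorphic map $G:U\to\End(E)$ with $G(y)=A_y^{-1}$ on $T_y(X)$. The vector $v_u(t)=G(\gamma_u(t))\dot\gamma_u(t)$ is the direction of a line on $X$ through $\gamma_u(t)$, and
$$v_u(t)=u+tQ(u)+\cdots,\qquad Q(u)=G(x)\Gamma(u)+dG(Au)Au.$$
Let $F$ be a polynomial vanishing on $X$. Differentiating $F(\gamma_u(t)+sv_u(t))=0$ at $t=0$, we get
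\begin{equation}\label{first}
dF_{su}(Au+sQ(u))=0,
\end{equation}
which is (1).

For (2), write $\Gamma(u)=\Gamma(u,u)$ with $\Gamma$ symmetric and bilinear. By continuity we may take $u$ general. Then $\gamma_u^*T(X')\cong\sO(2)\oplus\sO(1)^{p}\oplus\sO^{q}$. For small $t$, the fiber at $t$ of the positive part $\sO(2)\oplus\sO(1)^p$ is the tangent space at $\dot\gamma_u(t)$ to the cone over $\sC'_{\gamma_u(t)}$ (see \cite[Sections 1 and 2]{Hw01}). The derivative $\partial_w\gamma_u$ is a section vanishing at $0$, so it lies in the positive part. Hence
$$w(t)=t^{-1}G(\gamma_u(t))\,\partial_w\gamma_u(t)=w+t\dot w+\cdots$$
is tangent at $v_u(t)$ to the cone over $\sC_{\gamma_u(t)}$. Here $\dot w=G(x)\Gamma(u,w)+dG(Au)Aw$. It follows that $w(t)$ is tangent to $X$ at $\gamma_u(t)+sv_u(t)$ for all $s$. Differentiating this statement at $t=0$ gives
$$d^2F_{su}(Au+sQ(u),w)+dF_{su}(\dot w)=0.$$
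Differentiating \eqref{first} in the direction $w$ gives
$$s\,d^2F_{su}(Au+sQ(u),w)+dF_{su}(Aw+s\,\partial_wQ)=0.$$
So we can take $B(w,u)=\partial_wQ-\dot w=G(x)\Gamma(u,w)+dG(Aw)Au$.
\end{proof}

\section{Lines through a point of a complete intersection}\label{s.ci}

Let $X$ be a smooth complete intersection as in Theorem \ref{main}. Choose coordinates $(u,z)$ on $E=V\oplus\C^c$ in which the equations of $X$ are
\begin{equation}\label{normal}
F^a=z_a+\sum_{k=2}^{d_a}\Big(f^a_k(u)-\sum_{b=1}^cz_b\,g^a_{k,b}(u)\Big)+O(z^2),\qquad1\leq a\leq c.
\end{equation}
Here $f^a_k$ and $g^a_{k,b}$ are forms of degrees $k$ and $k-1$. There is no constraint on them, and a general pair $(X,x)$ is given by general forms.

We write $f_\sigma=f^a_k$ and $|\sigma|=k$ for $\sigma=(a,k)$. The forms $f=(f_\sigma)$ define $Z=\sC_x$, whose dimension is the index minus 2. We consider only those $f$ that define a smooth complete intersection. Put
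$$R=\Sym V^*/(f),\qquad H=\bigoplus_\sigma R_{|\sigma|-1},\qquad N=\bigoplus_\sigma R_{|\sigma|}.$$
The space $N$ consists of the first-order deformations of $Z$ as a complete intersection. Those induced by linear vector fields form the subspace $\gl(V)f$.

\begin{lemma}\label{novf}
Let $Z\subset\BP^r$ be a smooth complete intersection of two or more hypersurfaces of degrees $\geq2$. Then every linear vector field tangent to $\hat Z$ is a scalar.
\end{lemma}

\begin{proof}
If $\dim Z>0$, the projective automorphism group of $Z$ is finite (see \cite{Be}). If $\dim Z=0$, the points of $Z$ are eigendirections of the vector field and span $\BP^r$. For a non-scalar field, $Z$ would then lie in the union of two complementary linear subspaces. Since $r\geq2$, its ideal would contain two independent quadrics with a common factor. This is impossible for a non-degenerate complete intersection.
\end{proof}

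By a {\em matrix} we mean an array $\Theta=(\Theta_{\sigma\tau})$ with $\Theta_{\sigma\tau}\in R_{|\sigma|-|\tau|+1}$. It defines a linear map $H\to N$. The matrix of $(X,x)$ is $\Theta=\Theta^0+\Theta^g$, where
$$(\Theta^0h)_{(a,k)}=h_{(a,k+1)},\qquad(\Theta^gh)_{(a,k)}=\sum_bg^a_{k,b}\,h_{(b,2)},$$
and $h_{(a,d_a+1)}=0$.

To see its meaning, take $u\in\hat Z$, $v\in V$ and $(v',z')\in E$. The vector $v+s(v',z')$ is tangent to $X$ at $su$ for every $s$ if and only if
\begin{equation}\label{tangent}
z'_a=-\partial_vf^a_2(u)\ \text{ for all }a,\qquad(\Theta\,\partial_vf)(u)+df_u(v')=0.
\end{equation}
This is read off from the coefficients of $dF^a_{su}(v+s(v',z'))$ as a polynomial in $s$. Thus $\Theta\,\partial_vf$ is the deformation of $Z$ obtained by moving $x$ in the direction $v$. The Kodaira--Spencer map of the VMRT-family is therefore
$$\kappa:V\to N/\gl(V)f,\qquad\kappa(v)=[\Theta\,\partial_vf].$$
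For hypersurfaces this derivative was computed in \cite{LR}. We define $\kappa$ by the same formula for any matrix $\Theta$.

\begin{lemma}\label{limit}
Consider a Zariski open condition on pairs $(f,\Theta)$ that is unchanged when $\Theta$ is multiplied by a non-zero constant. If it holds for one pair $(f,\Theta^g)$, then it holds for the pair attached to a general $(X,x)$.
\end{lemma}

\begin{proof}
It holds for $(f,\Theta^g+\varepsilon\Theta^0)$ when $\varepsilon$ is small, and so for $(f,\Theta^0+\Theta^{g/\varepsilon})$.
\end{proof}

Suppose now that $\dim Z>0$, so that $R_k=H^0(Z,\sO(k))$ for all $k$. Let $A$ be as in Section \ref{s.lines}, and let $B:V\times V\to V$ be the $V$-component of the map in Proposition \ref{jacobi} (2). By \eqref{tangent}, each component of $w\mapsto(\Theta\,\partial_{Aw}f)(u)+df_u(B(w,u))$ vanishes on $\hat T_u$. The differentials $df_\tau$ form a basis of the annihilator of $\hat T_u$ at every $u\neq0$. So there is a unique matrix $\Theta'$ with
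\begin{equation}\label{system}
\Theta\,\partial_{Aw}f+df_u(B(w,u))=\Theta'\,\partial_wf\quad\text{in }N,\ \text{ for all }w\in V.
\end{equation}
We regard \eqref{system} as a linear system in the unknowns $(A,B,\Theta')$.

\begin{definition}\label{trivial}
A solution of \eqref{system} is {\em trivial} if $A$ is a scalar and
$$B(w,u)=\alpha(w)u+\beta(u)w+\sum_b\partial_wf^b_2(u)\,v_b$$
for some $\alpha,\beta\in V^*$ and $v_b\in V$.
\end{definition}

Every such pair $(A,B)$ does give a solution, for any $(f,\Theta)$. The space of all solutions is the kernel, and the space of trivial ones the image, of linear maps depending algebraically on $(f,\Theta)$. Hence the condition that all solutions are trivial is of the kind allowed in Lemma \ref{limit}.

\section{Diagonal complete intersections}\label{s.diag}

Fix a basis $e_1,\dots,e_n$ of $V$. We call $f$ {\em diagonal} if
$$f_\sigma=\frac1{|\sigma|}\sum_i\lambda_{i\sigma}u_i^{|\sigma|}$$
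with general coefficients. By Bertini's theorem, $Z$ and the sections $Z_m=Z\cap\{u_m=0\}$ are then smooth of the expected dimension. Let $\lambda_i=(\lambda_{i,(b,2)})_b\in\C^c$ be the vector of coefficients of $u_i^2$ in the quadrics. Any $c$ of these vectors are linearly independent. When all $d_a$ equal 2, we regard elements of $N$ as $\C^c$-valued quadratic forms and write $\Theta=\sum u_i\Theta_i$ with $\Theta_i\in\End(\C^c)$. In that case every matrix is of the form $\Theta^g$.

\begin{lemma}\label{conic}
Let $n=3$ and $f=(f_2,f_3)$. Let $\Theta$ have as its only non-zero entry a general quadratic form $g$, so that $\Theta\,\partial_vf=(0,g\,\partial_vf_2)$. If the conic $f_2=0$ is smooth, then $\kappa$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\kappa(v)=0$. On the conic we then have $g\,\partial_vf_2=Mf_3$, for a linear vector field $M$ preserving the conic. These $Mf_3$ form a vector space of binary sextics of dimension at most 4. So no non-zero one vanishes to order 4 at a general point. Choosing $g$ to restrict to a non-zero quartic vanishing to order 4 at such a point, we get $v=0$.
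\end{proof}

\begin{lemma}\label{triple}
Suppose that all $d_a$ equal $2$, that $c\geq3$, and that $f$ is diagonal and $\Theta$ general. If numbers $x_i$ satisfy
$$x_j\Theta_i\lambda_j+x_i\Theta_j\lambda_i\in\langle\lambda_i,\lambda_j\rangle$$
for all $i\neq j$ in a set of at least three indices, then $x_i=0$ on that set.
\end{lemma}

\begin{proof}
It suffices to find, for each triple $(i,j,k)$, one $\Theta$ that works for it. Prescribe $\Theta_i\lambda_j=\lambda_k$ and $\Theta_i\lambda_k=0$, together with the cyclic permutations of these relations. The three conditions then say that $x_j$, $x_k$ and $x_i$ vanish.
\end{proof}

In the next two propositions, $\dim Z>0$, the multidegree of $X$ is neither $(2)$ nor $(2,2)$, and $f$ is diagonal.

\begin{proposition}\label{scalar}
There is a matrix $\Theta=\Theta^g$ for which $A$ is a scalar in every solution of \eqref{system}.
\end{proposition}

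\begin{proof}
Write $Ae_m=\sum_kA_{km}e_k$. We use \eqref{system} with $w=e_m$, noting that $\partial_{e_m}f_\tau=\lambda_{m\tau}u_m^{|\tau|-1}$.

\smallskip
{\em Case 1: some $d_a\geq3$.} Here $n\geq c+3$. Fix $\sigma$ with $|\sigma|=3$, and let $\Theta^g$ be general in the row $\sigma$ and zero in the other rows. For $i\neq j$, the coefficients of $u_iu_j$ in the quadratic forms $\Theta_{\sigma,(b,2)}$ make up a linear functional $g_{ij}$ on $\C^c$. Define $g'_{ij}$ from $\Theta'$ in the same way.

No square-free monomial occurs in a cubic of the ideal $(f)$, or in the $\sigma$-component of $df_u(B(e_m,u))$. For distinct $i,j,k$, the coefficient of $u_iu_ju_k$ in the $\sigma$-component of \eqref{system} therefore gives
\begin{equation}\label{cubic}
g_{ij}(\lambda_k)A_{km}+g_{jk}(\lambda_i)A_{im}+g_{ik}(\lambda_j)A_{jm}=
\begin{cases}0&\text{if }m\notin\{i,j,k\},\\ g'_{ij}(\lambda_m)&\text{if }m=k.\end{cases}
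\end{equation}

We first show that $A$ is diagonal. If $n\geq5$, take any four indices other than $m$, say $1,2,3,4$. Their four triples give four equations for $A_{1m},\dots,A_{4m}$. These are independent when $g_{12}$ and $g_{34}$ are general and the other $g_{ij}$ vanish. So they are independent for general $g$, and $A_{km}=0$ for $k\neq m$. If $n=4$, then $X$ is a cubic. Restrict \eqref{system} to the hyperplane $u_m=0$, where the right side vanishes. We find that the projection of $Ae_m$ to this hyperplane lies in the kernel of the map $\kappa$ for $Z_m$. It is zero by Lemma \ref{conic}.

What remains of \eqref{cubic} is
\begin{equation}\label{diag}
A_{mm}\,g_{ij}(\lambda_m)=g'_{ij}(\lambda_m)\qquad(m\neq i,j).
\end{equation}
Here the $g'_{ij}$ are determined by $A$. By semicontinuity, it is enough to find one choice of the $g_{ij}$ for which \eqref{diag} forces $A$ to be a scalar. For $1\leq m<n$, take $\{i,j\}=\{m+2,m+3\}$, with indices modulo $n$. These $n-1$ pairs are distinct. Choose $g_{ij}\neq0$ vanishing on $c-1$ vectors $\lambda_k$ with $k\notin\{m,m+1,i,j\}$. By \eqref{diag}, $g'_{ij}$ vanishes on them too, so it is a multiple of $g_{ij}$. Since $g_{ij}$ is non-zero on $\lambda_m$ and on $\lambda_{m+1}$, we get $A_{mm}=A_{m+1,m+1}$.

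\smallskip
{\em Case 2: all $d_a=2$.} Here $c\geq3$ and $n\geq c+2$. Take $\Theta$ general. Equation \eqref{system} reads
$$\sum_{i,k}u_iu_k\big(A_{km}\Theta_i\lambda_k+B^m_{ik}\lambda_i\big)=\sum_iu_iu_m\Theta'_i\lambda_m+\sum_iu_i^2\,C_m\lambda_i,$$
where $(B^m_{ik})$ is the matrix of $B(e_m,\cdot)$ and $C_m\in\End(\C^c)$ accounts for the ideal. By Lemma \ref{triple}, the coefficients of $u_iu_k$ with $i,k,m$ distinct show that $A$ is diagonal. The coefficients of $u_i^2$ with $i\neq m$ then show that $C_m$ has $n-1\geq c+1$ eigenvectors in general position. So $C_m$ is a scalar.

Put $\Phi_i=\Theta'_i-A_{ii}\Theta_i$. The coefficients of $u_m^2$ and of $u_iu_m$ give
\begin{equation}\label{phi}
\Phi_m\lambda_m\in\C\lambda_m,\qquad\Phi_i\lambda_m\equiv(A_{mm}-A_{ii})\Theta_i\lambda_m\mod\langle\lambda_i,\lambda_m\rangle.
\end{equation}
We view \eqref{phi} as a linear system for the $A_{mm}$ and the endomorphisms $\bar\Phi_i$ induced on $\C^c/\C\lambda_i$. Again it suffices to find one $\Theta$ for which it forces $A$ and all $\bar\Phi_i$ to be scalars. For each $i$ modulo $n$, choose $c$ vectors $\lambda_m$ with $m\neq i,i+1$. Let $\Theta_i$ be the projection onto one of them along the others. Their images are $c$ eigenvectors of $\bar\Phi_i$ in general position, so $\bar\Phi_i$ is a scalar. As $\Theta_i\lambda_{i+1}\notin\langle\lambda_i,\lambda_{i+1}\rangle$, we get $A_{i+1,i+1}=A_{ii}$.
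\end{proof}

\begin{proposition}\label{Btrivial}
Every solution of \eqref{system} with $A=0$ is trivial.
\end{proposition}

\begin{proof}
For such a solution, $B(w,u)\in\hat T_u$ whenever $w\in\hat T_u$. In particular $B(u,u)$ induces a section of $T(Z)\otimes\sO(1)$. By \cite[Theorem 3.2 (II)]{FH}, on a smooth non-degenerate complete intersection of codimension $\geq2$ this bundle has no sections, unless $Z$ has type $(2,2)$ or is a curve of type $(2,3)$ or $(2,2,2)$. We have excluded the first case. In the other two, the bundle is trivial. If the induced section were non-zero, its lift $B(u,u)$ would split the Atiyah sequence of $\sO_Z(1)$, although $\deg\sO_Z(1)\neq0$. So the section vanishes in all cases, and
$$B(u,u)=\ell(u)u+\sum_bf^b_2(u)v_b$$
for some $\ell\in V^*$ and $v_b\in V$. After subtracting a trivial solution, we may assume that $B$ is skew-symmetric.

At a point $u\in\hat Z_m\setminus0$ we have $\hat T_u=T_u(\hat Z_m)\oplus\C e_m$. So $u\mapsto B(e_m,u)$, taken modulo $e_m$, is a linear vector field tangent to $\hat Z_m$. By Lemma \ref{novf} it is a scalar $\alpha_m$. Thus $B(e_m,e_i)\in\alpha_me_i+\C e_m$. Skew-symmetry now gives $B(e_m,e_i)=\alpha_me_i-\alpha_ie_m$, so the solution is trivial.
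\end{proof}

\section{Finite varieties of minimal rational tangents}

In this section $X$ has index 2 and $n\geq4$. Thus $n=1+\sum(d_a-1)$, and $Z$ consists of $\nu=\prod d_a!\geq2^{n-1}\geq n+4$ points.

\begin{lemma}\label{noaut}
A general $Z$ has no non-trivial projective automorphism.
\end{lemma}

\begin{proof}
Omitting one equation exhibits $Z$ as a general member of a very ample linear system on a smooth irreducible curve. Its monodromy group is the symmetric group $S_\nu$ \cite[Chapter III, \S1]{ACGH}. Since $Z$ spans $\BP V$, any $n$ of its points are therefore independent. So the automorphism group of $Z$ embeds in $S_\nu$, and it is normalized by the monodromy. If it were non-trivial, it would contain a 3-cycle. But a 3-cycle fixes at least $n+1$ points in general position, and only the identity does that.
\end{proof}

\begin{lemma}\label{rank}
Let $(X,x)$ be general. There is no non-zero $(\ell_0,\ell)\in\C\oplus V^*$ such that
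\begin{equation}\label{incl}
(\ell+\ell_0\Theta)H\subset\{\Theta\,\partial_vf:v\in V\}+\gl(V)f.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{novf}, $\gl(V)f$ has dimension $n^2-1$. It is enough to show that for every $(\ell_0,\ell)\neq0$, the images of $\ell+\ell_0\Theta$ and $\kappa$ span a subspace of $N/\gl(V)f$ of dimension greater than $n$. As $(\ell_0,\ell)$ ranges over a projective space, this is an open condition on $(f,\Theta)$, and Lemma \ref{limit} applies to it.

Let $d=\max d_a$. For general $f$, omitting one equation of degree $d$ leaves an integral curve. So if $\ell\neq0$, the map $\ell:R_{k-1}\to R_k$ is injective for $k<d$, and has kernel of dimension at most 1 for $k=d$. Also, $\dim R_k$ is non-decreasing in $k$.

\smallskip
{\em Case 1: $c=1$.} Then $d=n\geq4$. Take $f$ general and $g=0$, so that $\Theta=\Theta^0$. If $\ell=0$, the image of $\ell+\ell_0\Theta$ is $R_2\oplus\cdots\oplus R_{d-1}$. If $\ell\neq0$, this map is triangular with $\ell$ on the diagonal. Either way its rank is at least
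$$\dim R_2+\dim R_3=\frac{n(n+1)(n+5)}6-n-2,$$
which exceeds $n^2+n-1$ for $n\geq4$.

\smallskip
{\em Case 2: $c\geq2$ and $d\geq3$.} Take $f$ general and fix $\sigma$ with $|\sigma|=d$. Let $\Theta=\Theta^g$ have general entries $g_1,\dots,g_c\in R_{d-1}$ in the row $\sigma$, and be zero in the other rows. The $\sigma$-summand $R_d\subset N$ meets $\gl(V)f$ trivially, by Lemma \ref{novf} applied to the intersection of the $c$ quadrics. If $\ell\neq0$, the image of $\ell+\ell_0\Theta$ contains the subspace $\ell R_{d-1}$ of this summand. Since $c\leq n-2$, its dimension is at least
$$\dim R_2-1=\binom{n+1}2-c-1>n.$$
If $\ell=0$, the image contains $g_1R_1+g_2R_1$. Here $g_1R_1$ has dimension $n<\dim R_d$, so it does not contain $g_2R_1$ for general $g_2$.

\smallskip
{\em Case 3: all $d_a=2$.} Then $c=n-1\geq3$. Take $f$ diagonal and $\Theta$ general. For $i\neq k$, the coefficient of $u_iu_k$ in any element of $\gl(V)f$ lies in $\langle\lambda_i,\lambda_k\rangle$. So $\kappa$ is injective by Lemma \ref{triple}, and we only have to refute \eqref{incl}.

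Assume \eqref{incl}, and write $\ell=\sum\ell_iu_i$. Fix $m$. For $\eta\in\C^c$, the class of $(\ell+\ell_0\Theta)(u_m\eta)$ equals $\kappa(v)$ for a unique $v$, which depends linearly on $\eta$. By Lemma \ref{triple}, the monomials not involving $u_m$ show that $v=\rho(\eta)e_m$ for a linear functional $\rho$. The monomials $u_iu_m$ then give
\begin{equation}\label{rho}
(\ell_i+\ell_0\Theta_i)\eta\equiv\rho(\eta)\Theta_i\lambda_m\mod\langle\lambda_i,\lambda_m\rangle\qquad(i\neq m).
\end{equation}

Suppose that $\ell_0=0$. Choose distinct $i,k,m$ with $\ell_i\neq0$. Then $\rho\neq0$, and $\ell_k\neq0$ because $\Theta_k\lambda_m\notin\langle\lambda_k,\lambda_m\rangle$. Hence
$$\ker\rho\subset\langle\lambda_i,\lambda_m\rangle\cap\langle\lambda_k,\lambda_m\rangle=\C\lambda_m,$$
which contradicts $c\geq3$.

Otherwise we may take $\ell_0=1$. By \eqref{rho}, there is a hyperplane $\Pi\subset\C^c$ with $(\ell_i+\Theta_i)\Pi\subset\langle\lambda_i,\lambda_m\rangle$ for all $i\neq m$. For given $\Pi$ and $(\ell_i)_{i\neq m}$, this imposes $c(c-1)(c-2)$ independent conditions on $\Theta$. These data depend on only $2c-1<c(c-1)(c-2)$ parameters. So a general $\Theta$ admits none.
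\end{proof}

Let $\sH$ be the irreducible variety of all smooth complete intersections $Z\subset\BP V$ of our type. By Rosenlicht's theorem, a dense open subset of $\sH$ has a geometric quotient $\sM$ by ${\rm PGL}(V)$. After shrinking it, we may assume that the quotient map is smooth and the stabilizers are trivial. For general $X$ we obtain a rational map $\mu:X\dashrightarrow\sM$, $x\mapsto[\sC_x]$.

\begin{proposition}\label{birational}
For general $X$, the map $\mu$ is birational onto its image.
\end{proposition}

\begin{proof}
Let $\sX$ be the variety of pairs $(F,x)$, where $F=(F^1,\dots,F^c)$ and $F(x)=0$. Shrink it so that $(F,x)\mapsto(F,\mu(F,x))$ is a flat morphism onto its image. Suppose that this morphism is not generically injective. Then the variety of triples $(F,x,x')$ with $\mu(F,x)=\mu(F,x')$ has a component other than the diagonal. By flatness, it dominates $\sX$ under both projections. Take a general point $(F,x,x')$ of this component. Both projections are submersive there.

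The Gauss map of $X$ is birational \cite[Chapter I, \S2]{Za}, so the embedded tangent spaces at $x$ and $x'$ differ. Choose an affine linear function $L$ vanishing on the second but not on the first. In coordinates \eqref{normal} at $x$, we have $L|_V=\ell_0+\ell\neq0$.

Given $h\in H$, lift its components to forms in $u$, and deform $F$ in the direction
$$\dot F^a=L\sum_{k=2}^{d_a}h_{(a,k)}.$$
The point $x'$ and all lines through it remain on the deformed variety. So $d\mu(\dot F,0)=0$ at $(F,x')$. Lifting this tangent vector to our component, we get $d\mu(\dot F,v)=0$ at $(F,x)$ for some $v$. Since $\dot F(x)=0$, the vector $v$ lies in $V$.

The tangent space at $x$ of the deformed variety is given by $z_a+\varepsilon\ell_0h_{(a,2)}=0$. Substituting this into the terms of higher degree of $F^a+\varepsilon\dot F^a$, we see that $f$ changes to first order by $(\ell+\ell_0\Theta)h$. Hence
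$$(\ell+\ell_0\Theta)h+\Theta\,\partial_vf\in\gl(V)f.$$
As $h$ was arbitrary, this contradicts Lemma \ref{rank}.
\end{proof}

\section{Versal families}

The negative results come from VMRT-families that fill up their moduli space. Let $\sH$ be a smooth irreducible variety parametrizing subvarieties of $\BP V$, possibly with extra data, on which ${\rm PGL}(V)$ acts with finite stabilizers. Suppose that $\sC_x$, together with a frame of $T_x(X)$, determines a point of $\sH$, algebraically and equivariantly. We call the VMRT-family {\em versal} if the induced map from $T_x(X)$ to the normal space of the orbit is surjective for general $x$.

\begin{lemma}\label{versal}
If the VMRT-families of $X$ and $X'$ are versal for the same $\sH$, then there is an isomorphism between them over suitable open sets.
\end{lemma}

\begin{proof}
Both frame bundles dominate $\sH$. So we can choose general framed points $x$ and $x'$ with the same image. Let $S$ be a local slice transverse to the orbit at that image. Near $x$ and $x'$, the two families are pulled back from $S$ by submersions $\mu$ and $\mu'$. As $\dim X=\dim X'$, there is a local biholomorphism $\varphi$ with $\mu'\circ\varphi=\mu$. The identifications with the family over $S$ provide $\psi$.
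\end{proof}

\begin{proposition}\label{examples}
The VMRT-family of a general cubic threefold, of a general intersection of two quadrics of dimension $\geq3$, and of a general Gushel--Mukai fivefold is versal.
\end{proposition}

\begin{proof}
In the first two cases we take for $\sH$ the variety of smooth complete intersections, and we must show that $\kappa$ is surjective. For a cubic threefold, $N/\gl(V)f$ has dimension $11-8=3$, so this follows from Lemmas \ref{conic} and \ref{limit}. For two quadrics, take $f$ diagonal. Then $\gl(V)f$ is spanned by the elements $u_iu_k\lambda_i$, so it contains $u_iu_k\C^2$ for $i\neq k$. Hence $\kappa(e_k)=[u_k^2\Theta_k\lambda_k]$, and these classes span the quotient for general $\Theta$.

For Gushel--Mukai fivefolds, use the chart of ${\rm Gr}(2,5)$ given by $2\times3$ matrices, with minors $m_1,m_2,m_3$. The lines in this chart are the affine lines whose direction has rank one. A quadric section through the origin has an equation $F_1+F_2+F_3+F_4$. Here the forms $F_1$ and $F_2$ are arbitrary, $F_3=\sum\ell_im_i$ with arbitrary linear forms $\ell_i$, and $F_4$ is quadratic in the $m_i$. The form $F_1$ cuts a cubic scroll $\Sigma\subset\BP V$ on $\BP^1\times\BP^2$, and $Z=\Sigma\cap\{F_2=0\}$ is a curve of genus 2. Let $\sH$ be the variety of smooth pairs $Z\subset\Sigma$. The normal space to the orbit is
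$$H^0(\Sigma,\sO(2))/\mathfrak{aut}(\hat\Sigma)F_2.$$
Moving the origin in a direction $v\in V$ changes $F_1$ by $\partial_vF_2$ and $F_2$ by $\partial_vF_3$. So the Kodaira--Spencer map is the sum of $v\mapsto[\partial_vF_3]$ and a map independent of $F_3$. Since $F_3$ may be multiplied by a large constant, it suffices to make $v\mapsto[\partial_vF_3]$ bijective.

Let $V$ consist of the matrices $\left(\begin{smallmatrix}x_0&x_1&y_0\\x_1&x_2&y_1\end{smallmatrix}\right)$. Parametrize $\hat\Sigma$ by $(x_0,x_1,x_2,y_0,y_1)=(s^2\xi,st\xi,t^2\xi,s\eta,t\eta)$, and take
\begin{align*}
F_2&=x_0^2+x_2^2+y_0y_1=(s^4+t^4)\xi^2+st\eta^2,\\
F_3&=x_1(x_0x_2-x_1^2)+y_0(x_0y_1-x_1y_0)+y_1(x_1y_1-x_2y_0).
\end{align*}
The curve $Z$ is smooth. The algebra $\mathfrak{aut}(\hat\Sigma)$ is spanned by $\gl_2$ acting on $(s,t)$, and by $\eta\partial_\eta$, $s\xi\partial_\eta$ and $t\xi\partial_\eta$. It takes $F_2$ to the span of
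$$s^4\xi^2,\quad t^4\xi^2,\quad st\eta^2,\quad s^2t\xi\eta,\quad st^2\xi\eta,\quad4st^3\xi^2+s^2\eta^2,\quad4s^3t\xi^2+t^2\eta^2.$$
The quotient has dimension $12-7=5$. The derivatives of $F_3$ with respect to $x_0,x_2,x_1,y_0,y_1$ have the classes
$$st^3\xi^2,\quad s^3t\xi^2,\quad(4st^3-2s^2t^2-4s^3t)\xi^2,\quad-t^3\xi\eta,\quad s^3\xi\eta,$$
and these form a basis of it.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{ambient} and \ref{GM}}

\begin{proof}[Proof of Theorem \ref{main}]
For (1), let $(\varphi,\psi)$ be an isomorphism of VMRT-families to some $(X',\sK')$. Suppose first that the index is at least 3. By Propositions \ref{scalar} and \ref{Btrivial}, there is a pair $(f,\Theta^g)$ for which \eqref{system} has only trivial solutions. By Lemma \ref{limit}, the same holds at a general point $x$ of a general $X$. So $A_x$ is a scalar for all $x$ in a dense subset of $U$. Hence $\psi=d\varphi$, and $\varphi$ is an equivalence by Theorem \ref{CF} (1).

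Suppose next that the index is 2. The two families of threefolds are among the exceptions, so $n\geq4$. Since $U'$ is Zariski dense in $X'$, the VMRTs of $X'$ define a rational map $\mu':X'\dashrightarrow\sM$, whose image has the same closure as that of $\mu$. By Proposition \ref{birational}, $\varphi^{-1}=\mu^{-1}\circ\mu'$ extends to a dominant rational map $X'\dashrightarrow X$. By Lemma \ref{noaut}, the projective isomorphism between corresponding VMRTs is unique. So $\psi^{-1}$ also extends to a dominant rational map $\sC'\dashrightarrow\sC$.

Compose it with the map $\sC\dashrightarrow\sK$ that sends a direction to its line. The variety $\sK$ is smooth and irreducible, and its canonical bundle is
$$\sO\Big(\sum_a\binom{d_a+1}2-n-c-1\Big)=\sO\Big(\sum_a\binom{d_a}2-2\Big)$$
in the Pl\"ucker polarization \cite{DM}. This bundle is ample, so $\sK$ is not uniruled. But $\sC'$ is covered by the tangent lifts of the members of $\sK'$, which are rational curves. The dominant map $\sC'\dashrightarrow\sK$ must therefore contract the general one. In other words, $\varphi^{-1}$ sends a general member $C'$ of $\sK'$ into a line, whose direction is the image under $\psi^{-1}$ of the direction of $C'$. Thus $\psi=d\varphi$ on $\sC$, and $\varphi$ is an equivalence.

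For (2), take two general members $X$ and $X'$ of the family. They are not isomorphic, because cubic threefolds have 10 moduli and $n$-dimensional intersections of two quadrics have $n$. Their VMRT-families are isomorphic by Proposition \ref{examples} and Lemma \ref{versal}. An equivalence would contradict Theorem \ref{CF} (2) if $n\geq4$, and Theorem \ref{CF} (3) if $n=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ambient}]
Take a general point $x\in Y$ as the origin of $E$, and let $W$ be the variety of lines on $Y$ through $x$. It is smooth, since these lines are free. Let $X$ be cut out on $Y$ by $F=F_1+\cdots+F_d$, with general $F_k\in\Sym^kE^*$. Let $P$ be the homogeneous coordinate ring of $W\cap\{F_1=\cdots=F_{d-1}=0\}$. It is a Cohen--Macaulay domain. The VMRT $Z$ is smooth, irreducible and non-linear, with coordinate ring $P/(F_d)$. In particular $H^0(Z,\sO(k))=P_k$ for $k\leq2$. We fix $F_1,\dots,F_{d-1}$ and let $F_d$ vary.

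Proposition \ref{jacobi} (1) gives $a=Au\in P_1\otimes V$ and $Q\in P_2\otimes E$ with $dG_{su}(a+sQ)=0$ on $\hat Z$, for every equation $G$ of $X$. The coefficients of $s$ determine $Q$ modulo $P_2\otimes V$ as a linear function of $a$, and they do not involve $F_d$. So $(a,Q)$ lies in a vector space $\mathcal E$ that is independent of $F_d$, with
$$\dim\mathcal E\leq n(\dim P_1+\dim P_2)\leq2n\dim P_2.$$
This space contains the pairs $(\lambda u,\ell u)$ with $\lambda\in\C$ and $\ell\in P_1$.

For $G=F$, the two top coefficients give $dF_d(Q)=0$ and $dF_d(a)+dF_{d-1}(Q)=0$ modulo $F_d$. By Euler's identity, after subtracting some $\ell u$ from $Q$ we have $dF_d(Q)=0$ in $P$. If now $Q=0$, then after subtracting some $\lambda u$ from $a$ we have $dF_d(a)=0$ in $P$. Thus, unless $A$ is a scalar on $\hat Z$, there is a non-zero $b$ in one of the two projections of $\mathcal E$ with $dF_d(b)=0$ in $P$.

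For fixed $b\neq0$, the map $\delta:F_d\mapsto dF_d(b)$ has rank at least $\frac12\dim P_{d-1}$. If $b$ is pointwise proportional to $u$, this follows from Euler's identity. Otherwise there are linear forms $y,y'$ with $q=y\cdot y'(b)-y'\cdot y(b)\neq0$ in $P$. The bound then follows from
$$y\,\delta(y'G)-y'\,\delta(yG)=qG\qquad(G\in\Sym^{d-1}E^*).$$
By a dimension count, a general $F_d$ therefore admits no such $b$, provided that $\dim P_{d-1}\geq4n\dim P_2$.

The Hilbert series of $W$ is $h(t)/(1-t)^{w+1}$, where $h$ has non-negative coefficients $h_i$. So the Hilbert series of $P$ is $h(t)$ times a product of $w$ series, each lying coefficientwise between $1+t$ and $1/(1-t)$. As $d\geq6$, we get
\begin{align*}
\dim P_{d-1}\geq\dim P_5&\geq h_0\tbinom w5+h_1\tbinom w4+h_2\tbinom w3,\\
\dim P_2&\leq h_0\tbinom{w+1}2+h_1w+h_2.
\end{align*}
The smallest of the three ratios of coefficients is
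$$\frac{(w-1)(w-2)(w-3)(w-4)}{60(w+1)}\geq\frac{(w-4)^3}{60}\geq4n.$$
Hence $A$ is a scalar on $\hat Z$ for general $(X,x)$. So $\psi=d\varphi$ on $\sC$, and Theorem \ref{CF} (1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GM}]
The curve $Z$ determines the scroll $\Sigma$, whose rulings are spanned by the canonical divisors of $Z$. So the proof of Proposition \ref{examples} shows that $Z$ varies with five moduli. Lemma \ref{versal} gives an isomorphism of the VMRT-families of $X$ and $X'$. Gushel--Mukai fivefolds are Fano manifolds of Picard number 1 with 25 moduli \cite{DK}. Thus $X\not\cong X'$, and there is no equivalence by Theorem \ref{CF} (2).
\end{proof}

\end{document}
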